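\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The sharp Nehari theorem for a disc]{The sharp Nehari theorem for \\ the Paley--Wiener space of a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hankel operator on the Paley--Wiener space of a disc has a bounded symbol if its singular values are $O(n^{-1/4})$, and no weaker decay condition suffices. In particular, Nehari's theorem holds in the Schatten class $S_p$ if and only if $p\leq 4$.
\end{abstract}

\maketitle

\section{Introduction}
Write $\mathbb{D}$ for the open unit disc in the plane, and $\PW(\mathbb{D})$ for the space of those $f$ in $L^2(\mathbb{R}^2)$ whose Fourier transform vanishes off $\mathbb{D}$. Each tempered distribution $\varphi$ gives rise to a Hankel operator
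\[\widehat{\mathbf{H}_\varphi f}(\eta)=\int_{\mathbb{D}}\widehat{f}(\xi)\widehat{\varphi}(\xi+\eta)\,d\xi,\qquad \eta\in\mathbb{D},\]
initially defined when $\widehat f$ is in $C_c^\infty(\mathbb{D})$. Only the restriction of $\widehat\varphi$ to $2\mathbb{D}$ enters the formula, so the norm of $\mathbf{H}_\varphi$ is at most
\[\|\varphi\|_*=\inf\big\{\|\psi\|_\infty\,:\,\widehat\psi=\widehat\varphi \text{ in } 2\mathbb{D}\big\}.\]
If $\|\varphi\|_*$ is finite, then $\mathbf{H}_\varphi$ is said to have a bounded symbol.

When the disc is replaced by a half-line or an interval, all bounded Hankel operators have bounded symbols, by theorems of Nehari \cite{Nehari} and Rochberg \cite{Rochberg}. Brevig and Perfekt \cite{BP} discovered that this is false for the disc. One may then ask what has to be added to boundedness. Let $s_n(\mathbf{H}_\varphi)$ be the $n$th singular value of $\mathbf{H}_\varphi$, that is, its distance to the operators of rank less than $n$.

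\begin{question}
How fast must $s_n(\mathbf{H}_\varphi)$ decay in order to force a bounded symbol? For which $p$ is membership in the Schatten class $S_p$ enough?
\end{question}

The case $p=2$ was posed in \cite{BP}, and the problem for general $p$ is stated in \cite{Bam26}. Bampouras extended the counterexample of \cite{BP} to all convex sets with infinitely many extreme points \cite{Bam23}, and showed that for the disc there are counterexamples in $S_p$ for every $p>4$ \cite{Bam26}. In the other direction, Bampouras and Perfekt \cite{BamPer26} proved that $S_2$ is enough for the disc and for balls, and Bampouras \cite{BamHelson} did the same for all convex sets containing no lines. To our knowledge, the whole range $2<p\leq4$ has remained open.

We answer the question completely.

\begin{theorem}\label{thm:main}
Let $\sigma_1\geq\sigma_2\geq\cdots>0$. There is a Hankel operator on $\PW(\mathbb{D})$ which satisfies $s_n(\mathbf{H}_\varphi)\leq\sigma_n$ for all $n$ and has no bounded symbol if and only if
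\[\sup_{n\geq1}n^{1/4}\sigma_n=\infty.\]
In particular, all Hankel operators in $S_p$ have bounded symbols if and only if $p\leq4$.
\end{theorem}

The theorem of \cite{BP} is the case $\sigma_n=1$. Most of the work goes into the positive half of Theorem~\ref{thm:main}, which has the following quantitative form.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that
\[\|\varphi\|_*\leq C\sup_{n\geq1}n^{1/4}s_n(\mathbf{H}_\varphi)\]
for every bounded Hankel operator $\mathbf{H}_\varphi$ on $\PW(\mathbb{D})$.
\end{theorem}

Together with Lemma~\ref{lem:rank} below, this shows that the best constant in the inequality $\|\varphi\|_*\leq C_n\|\mathbf{H}_\varphi\|$ for operators of rank at most $n$ is comparable to $n^{1/4}$. The proof of Theorem~\ref{thm:upper} applies to every bounded convex domain in the plane with $C^2$ boundary of non-vanishing curvature. In view of \cite[Thm.~1.1]{Bam26}, the Schatten range is exactly $p\leq4$ for all such domains.

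We deduce Theorem~\ref{thm:upper} from an inequality for the wave packet coefficients of an integrable function whose spectrum lies on one side of a curve. Its discrete ancestor is Yudin's theorem \cite{Yudin}, see also Fournier \cite{Fournier14}: if the spectrum of $f\in L^1(\mathbb{T}^2)$ lies in a strictly convex set, then the Fourier coefficients on the boundary are square summable. We build bounded functions by a quadratic recursion of a kind used for Paley's inequality by Fournier \cite{Fournier74} and by Pigno and Smith \cite{PS}. We damp them by analytic functions, in the spirit of McGehee, Pigno and Smith \cite{MPS} and of Jones \cite{Jones}. The new point is that the damping can be made analytic in the direction of each wave packet separately. Its cost is then measured by the overlap of tubes, as in C\'ordoba's argument \cite{Cordoba} for the Kakeya maximal function.

The recursion depends on the linear ordering of the tangent directions of a curve, and we do not know how to replace it in higher dimensions. This leaves the following problem open.

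\begin{question}
Does Theorem~\ref{thm:upper} hold for the ball in $\mathbb{R}^d$ when $d\geq3$?
\end{question}

\section{Proof of Theorem~\ref{thm:main}}
In this section we take Theorem~\ref{thm:upper} for granted and construct the counterexamples. We first fix some notation. Set $e(s)=e^{2\pi is}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The spectrum of a function is the support of its Fourier transform, and $A\lesssim B$ means that $A\leq CB$ for an absolute constant $C$. For an open set $U$, let $\mathcal{P}(U)$ consist of the functions $f$ with $\widehat f\in C_c^\infty(U)$. For $f$ in $\mathcal{P}(2\mathbb{D})$, let $\Lambda_\varphi(f)$ be the action of the distribution $\widehat\varphi$ on $\widehat f$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dual}
\|\varphi\|_*=\sup\big\{|\Lambda_\varphi(f)|\,:\,f\in\mathcal{P}(2\mathbb{D}),\ \|f\|_1\leq1\big\}.
\end{equation}

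The sequence $(\sigma_n)$ may drop arbitrarily fast between its large values, so we need building blocks of finite rank. The next lemma is a finite rank version of the construction in \cite{BP}, and it is tested against essentially the same function.

\begin{lemma}\label{lem:rank}
For every integer $n\geq2$ there is a symbol $\varphi_n$ such that $\mathbf{H}_{\varphi_n}$ has rank at most $n^2$,
\[\|\mathbf{H}_{\varphi_n}\|\leq1,\qquad \|\varphi_n\|_*\gtrsim\sqrt n,\qquad\text{and}\qquad|\widehat\varphi_n(\xi)|\lesssim(2-|\xi|)^{-3}\quad\text{in } 2\mathbb{D}.\]
\end{lemma}
\begin{proof}
It is enough to achieve this with $\|\mathbf{H}_{\varphi_n}\|\lesssim1$. Let $\nu_j$ be the unit vector with argument $2\pi j/n$, and let $\nu_j^\perp$ be a unit vector orthogonal to it. For $1\leq j,l\leq n$, set
\[h_j(\xi)=\exp\big(n^2(\nu_j\cdot\xi-1)\big)\qquad\text{and}\qquad K_{j,l}(\xi)=h_j(\xi)\,e(ln\,\nu_j^\perp\cdot\xi).\]
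Given signs $\delta_j=\pm1$, let $\widehat\varphi_n$ vanish outside $2\mathbb{D}$, and let
\[\widehat\varphi_n(\xi)=n^3\sum_{j,l}\delta_jK_{j,l}(\xi/2)^2,\qquad\xi\in2\mathbb{D}.\]
Then $|\widehat\varphi_n(\xi)|\leq n^5e^{-n^2(2-|\xi|)}\lesssim(2-|\xi|)^{-3}$. Moreover,
\[\widehat\varphi_n(\xi+\eta)=n^3\sum_{j,l}\delta_jK_{j,l}(\xi)K_{j,l}(\eta),\qquad \xi,\eta\in\mathbb{D}.\]
Hence the rank is at most $n^2$, and the norm estimate will follow from
\begin{equation}\label{eq:bessel}
\int_{\mathbb{D}}\Big|\sum_{j,l}c_{j,l}K_{j,l}\Big|^2\lesssim n^{-3}\sum_{j,l}|c_{j,l}|^2.
\end{equation}
If $\xi\in\mathbb{D}$ makes the angle $\alpha$ with $\nu_j$, then $1-\nu_j\cdot\xi\gtrsim\alpha^2$. Thus $\sum_jh_j\lesssim1$ in $\mathbb{D}$. Put $P_j(s)=\sum_lc_{j,l}e(lns)$. We use the Cauchy--Schwarz inequality, and then the fact that $\nu_j\cdot\xi\leq1-s^2/2$ when $\xi\in\mathbb{D}$ and $s=\nu_j^\perp\cdot\xi$, to bound the left hand side of \eqref{eq:bessel} by a constant times
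\[\sum_j\int_{\mathbb{D}}h_j(\xi)|P_j(\nu_j^\perp\cdot\xi)|^2\,d\xi\leq n^{-2}\sum_j\int_{\mathbb{R}}e^{-n^2s^2/2}|P_j(s)|^2\,ds.\]
Since $P_j$ has period $1/n$, this gives \eqref{eq:bessel}.

For the lower bound, fix $b$ in $\mathcal{P}(\frac1{12}\mathbb{D})$ with $\widehat b\geq0$ and $b(0)=1$. Let $\zeta_j=(2-n^{-2})\nu_j$ and
\[f(x)=b(x/n^2)^2\sum_j\delta_je(\zeta_j\cdot x).\]
Then $f$ is in $\mathcal{P}(2\mathbb{D})$. The functions $b(x/n^2)e(\zeta_j\cdot x)$ have disjoint spectra, so the Cauchy--Schwarz inequality yields $\|f\|_1\leq n^{9/2}\|b\|_2^2$. The average of $\Lambda_{\varphi_n}(f)$ over all choices of signs is
\[n^3\sum_{j,l}\int(\widehat b*\widehat b)(\eta)\exp(\nu_j\cdot\eta-1)\,e(l\,\nu_j^\perp\cdot\eta/n)\,d\eta.\]
Here $|\eta|\leq1/6$, so the last factor has real part at least $1/2$. Hence $|\Lambda_{\varphi_n}(f)|\gtrsim n^5$ for some choice of signs, and we conclude by \eqref{eq:dual}.
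\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{thm:main}]
If $n^{1/4}\sigma_n$ is bounded, then there is no counterexample, by Theorem~\ref{thm:upper}. Suppose that it is unbounded. By monotonicity, so is $\sqrt n\,\sigma_{2n^2}$. We can therefore choose integers $n_j\geq2$ with $n_{j+1}\geq2n_j$ such that the numbers $\lambda_j=2^{-j}\sigma_{2n_j^2}$, $j\geq1$, satisfy $\lambda_j\sqrt{n_j}\to\infty$.

For $c$ in $\ell^\infty$, consider the function $\sum_jc_j\lambda_j\widehat\varphi_{n_j}$ on $2\mathbb{D}$. It is $O((2-|\xi|)^{-3})$, so it defines a functional on $C_c^\infty(2\mathbb{D})$ which is bounded in the $C^3$ norm. It thus extends to a tempered distribution $\widehat\varphi_c$, and $\mathbf{H}_{\varphi_c}=\sum_jc_j\lambda_j\mathbf{H}_{\varphi_{n_j}}$. Given $n$, let $J$ be the least integer such that $n\leq n_1^2+\cdots+n_J^2$. Then $n\leq2n_J^2$, and if $\|c\|_\infty\leq1$ we get
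\[s_n(\mathbf{H}_{\varphi_c})\leq\sum_{j\geq J}\lambda_j\leq\sigma_{2n_J^2}\leq\sigma_n.\]
If all these operators had bounded symbols, then the functionals $c\mapsto\Lambda_{\varphi_c}(f)$, with $f$ as in \eqref{eq:dual}, would be pointwise bounded on $\ell^\infty$. By the uniform boundedness principle, $\lambda_j\|\varphi_{n_j}\|_*$ would be bounded, which contradicts Lemma~\ref{lem:rank}.

Finally, operators in $S_4$ have $s_n=O(n^{-1/4})$, while for $p>4$ we may take $\sigma_n=n^{-s}$ with $1/p<s<1/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
We will expand the function $f$ in \eqref{eq:dual} into wave packets. The frequency decomposition is of the type used by Peng \cite{Peng} and in \cite{BamPer24} to describe Schatten class Hankel operators. From now on we write $(x,t)$ for points in space and $(\xi,\tau)$ for frequencies. Let $\gamma$ be a $C^2$ function on $\mathbb{R}$ with $1/2\leq\gamma''\leq1$, and set
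\[\Omega=\{(\xi,\tau)\,:\,\tau>\gamma(\xi)\}.\]
The height above the tangent at $b$ is $\ell_b(\xi,\tau)=\tau-\gamma(b)-\gamma'(b)(\xi-b)$, and
\begin{equation}\label{eq:taylor}
\tfrac14(\xi-b)^2\leq\ell_b(\xi,\tau)-(\tau-\gamma(\xi))\leq\tfrac12(\xi-b)^2.
\end{equation}

A \emph{box} $A$ is specified by a \emph{scale} $N\in\{1.01^j:j\in\mathbb{Z}\}$ and a \emph{direction} $b\in N^{-1}\mathbb{Z}$. Its coordinates are $N(\xi-b)$ and $N^2\ell_b-20$, and $A(r)$ is the parallelogram on which both have modulus at most $r$. By \eqref{eq:taylor},
\begin{equation}\label{eq:height}
8N^{-2}\leq\tau-\gamma(\xi)\leq24N^{-2}\qquad\text{on }A(4).
\end{equation}
Hence the sets $A(4)$ lie in $\Omega$ and have bounded overlap, and the transition maps between the coordinates of intersecting boxes are uniformly bounded. The sets $A(1/2)$ cover $\Omega$, since for a given point we can choose $N$ with $|N^2(\tau-\gamma(\xi))-20|\leq1/4$ and then $b$ with $N|\xi-b|\leq1/2$. There is consequently a partition of unity $(\chi_A)$ on $\Omega$ such that $\chi_A$ is supported in $A(1)$ and is uniformly smooth in the coordinates of $A$.

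A \emph{tube} $T$ consists of a box $A$, with scale $N$ and direction $b=b_T$, and a point $(x_T,t_T)$ of the lattice
\[t_T\in\tfrac18N^2\mathbb{Z},\qquad x_T+\gamma'(b)t_T\in\tfrac18N\mathbb{Z}.\]
Its coordinates and its weight are
\[X_T=\frac{x-x_T+\gamma'(b)(t-t_T)}{N},\quad Y_T=\frac{t-t_T}{N^2},\quad w_T=(1+|X_T|)^{-4}(1+|Y_T|)^{-4}.\]
Let $\phi_T$ be the translate by $(x_T,t_T)$ of the inverse Fourier transform of $N^3\chi_A/64$. Then $|\phi_T|\lesssim w_T$. The wave packet coefficients of $f$ are
\[a_T(f)=\langle f,\phi_T\rangle=\int f\,\overline{\phi_T}.\]

To recover $f$, we choose $u_A$ and $v_A$ such that $N^{-3/2}\widehat u_A$ and $N^{-3/2}\widehat v_A$ are two fixed bump functions, transplanted affinely to $\frac12A(4)$. (Here $\frac12E$ is the dilate of $E$ about the origin.) We take the first equal to $1$ on $\frac12A(3)$ and the second supported in $\frac12A(1)$, normalized so that $\widehat u_A*\widehat v_A=1$ on $A(1)$. Let $u_T$ and $v_T$ be the translates by $(x_T,t_T)$. Then $u_Tv_T$ has spectrum in $A(4)$, and $|u_Tv_T|\lesssim N^{-3}w_T$. In the coordinates of $A$, the dual of the lattice above is $8\mathbb{Z}^2$. Expanding each $\chi_A\widehat f$ in a Fourier series, we obtain
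\begin{equation}\label{eq:expansion}
f=\sum_Ta_T(f)\,u_Tv_T,\qquad f\in\mathcal{P}(\Omega).
\end{equation}
Only finitely many boxes contribute, and the coefficients decay rapidly, so on the Fourier side the series converges in $C_c^\infty(\Omega)$. Parseval's identity and the bounded overlap of the sets $A(4)$ show that $(u_T)$ and $(v_T)$ are Bessel sequences in $L^2(\mathbb{R}^2)$.

For a sequence $a$, let $a_1^*\geq a_2^*\geq\cdots$ be the decreasing rearrangement of $|a|$, and define the Lorentz norm
\[\|a\|_{4/3,1}=\sum_{n=1}^\infty n^{-1/4}a_n^*.\]
The following inequality is proved in the next section.

\begin{theorem}\label{thm:packets}
If $f$ is in $\mathcal{P}(\Omega)$, then $\|a(f)\|_{4/3,1}\lesssim\|f\|_1$.
\end{theorem}

\begin{proof}[Final part of the proof of Theorem~\ref{thm:upper}]
Let $M=\sup_nn^{1/4}s_n(\mathbf{H}_\varphi)$. By \eqref{eq:dual}, we must show that $|\Lambda_\varphi(f)|\lesssim M\|f\|_1$ for $f$ in $\mathcal{P}(2\mathbb{D})$. Using a fixed finite smooth partition of unity, we may assume that the spectrum of $f$ lies in a small neighborhood of a point $\zeta$ in the closure of $2\mathbb{D}$. Note that
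\[\Lambda_\varphi(uv)=\langle\mathbf{H}_\varphi u,v^\sharp\rangle,\qquad u,v\in\mathcal{P}(\mathbb{D}),\]
where $v^\sharp(x,t)=\overline{v(-x,-t)}$.

If $\zeta$ is an interior point, we fix $u$ and $v$ in $\mathcal{P}(\mathbb{D})$ with $\widehat u*\widehat v=1$ near $\zeta$. Then $f=f*(uv)$, and so $|\Lambda_\varphi(f)|\leq\|\mathbf{H}_\varphi\|\|u\|_2\|v\|_2\|f\|_1$.

If $\zeta$ is a boundary point, we rotate so that $\zeta=(0,-2)$, and choose $\gamma$ to agree with $-\sqrt{4-\xi^2}$ for $|\xi|\leq1$. If the neighborhood is small enough, then \eqref{eq:height} shows that $A(4)\subseteq2\mathbb{D}$ for every box which contributes to \eqref{eq:expansion}. The corresponding functions $u_T$ and $v_T$ are in $\mathcal{P}(\mathbb{D})$, and
\[\Lambda_\varphi(f)=\sum_Ta_T(f)\langle\mathbf{H}_\varphi u_T,v_T^\sharp\rangle.\]
Take any $n$ of these tubes. For suitable unimodular $\omega_T$, the sum of their $|\langle\mathbf{H}_\varphi u_T,v_T^\sharp\rangle|$ is the trace of $\mathbf{H}_\varphi B$, where $B=\sum\omega_T\langle\,\cdot\,,v_T^\sharp\rangle u_T$. The operator $B$ has rank at most $n$, and $\|B\|\lesssim1$ by the Bessel property. The trace is therefore at most
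\[\|B\|\sum_{j\leq n}s_j(\mathbf{H}_\varphi)\lesssim Mn^{3/4}.\]
It follows that the $n$th largest of the numbers $|\langle\mathbf{H}_\varphi u_T,v_T^\sharp\rangle|$ is $O(Mn^{-1/4})$. Thus $|\Lambda_\varphi(f)|\lesssim M\|a(f)\|_{4/3,1}\lesssim M\|f\|_1$, by Theorem~\ref{thm:packets}.
\end{proof}

The same argument covers any bounded convex domain with $C^2$ boundary of non-vanishing curvature, since a linear change of variables makes $1/2\leq\gamma''\leq1$ near any given boundary point.

\section{Proof of Theorem~\ref{thm:packets}}
Our plan is to take a sum of wave packets which norms $a(f)$ and turn it into a bounded function. Two operations are at our disposal. We may add functions whose spectra miss $\Omega$, since these are orthogonal to $f$. We may also multiply each wave packet by a function which is analytic along its tube and close to $1$ on average, at the price of a small error. The first operation rests on the following recursion.

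\begin{lemma}\label{lem:recursion}
Suppose that $|z_j|\leq1/4$ and $|\theta_j|^2\leq1-8|z_j|^2$ for $1\leq j\leq n$. Set $\psi_0=0$ and
\[\psi_j=z_j+\theta_j\psi_{j-1}-\overline{z_j}\,\theta_j^2\psi_{j-1}^2.\]
Then $|\psi_n|\leq\min(1,2\sum_j|z_j|)$. Moreover, $\psi_n-\sum_jz_j\theta_{j+1}\cdots\theta_n$ is a linear combination, with coefficients depending only on $n$, of monomials
\begin{equation}\label{eq:monomial}
z_j\prod_{l=1}^r\big(z_{p_l}\overline{z_{q_l}}\big)\prod_{s>j}\theta_s^{m_s}
\end{equation}
in which $r\geq1$, $j\leq p_l<q_l$, and $m_s\geq0$.
\end{lemma}
\begin{proof}
Suppose that $|\psi_{j-1}|\leq1$, and write $\theta_j\psi_{j-1}=\varrho\omega$ with $\varrho\geq0$ and $|\omega|=1$. With $z=z_j\overline\omega$, we have
\begin{align*}
|\psi_j|^2&=\big(\varrho+(1-\varrho^2)\re z\big)^2+(1+\varrho^2)^2(\im z)^2\\
&\leq\varrho^2+2(1-\varrho^2)|z|+4|z|^2\leq\frac{1+\varrho^2}2+4|z|^2\leq1.
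\end{align*}
We also have $|\psi_j|\leq|\psi_{j-1}|+2|z_j|$, so the estimate follows by induction.

The second claim is also proved by induction. Consider two monomials of $\psi_{n-1}$ of the form \eqref{eq:monomial}, allowing $r=0$, with leading factors $z_j$ and $z_p$, where $j\leq p<n$. Their product with $\overline{z_n}\theta_n^2$ is of the form \eqref{eq:monomial}, with leading factor $z_j$ and the new pair $z_p\overline{z_n}$.
\end{proof}

The damping will be built from the function
\[g(Z)=\int_0^1(1-s)^2e(-sZ)\,ds.\]
For real $Z$ we have $\overline{g(Z)}=g(-Z)$ and
\begin{equation}\label{eq:greal}
\re g(Z)=\frac{2}{(2\pi Z)^2}\Big(1-\frac{\sin2\pi Z}{2\pi Z}\Big)\gtrsim\frac1{1+Z^2}.
\end{equation}
The maximum principle and an integration by parts give
\begin{equation}\label{eq:gcomplex}
\re g(Z)\geq0\qquad\text{and}\qquad|g(Z)|\lesssim\frac1{1+|Z|},\qquad\im Z\leq0.
\end{equation}

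To keep track of spectra, we define $\hgt_bF$, for a bounded function $F$, to be the supremum of $\tau-\gamma'(b)\xi$ over the spectrum of $F$. Then $\hgt_b(FG)\leq\hgt_bF+\hgt_bG$, and the bounded functions with $\hgt_bF\leq0$ form a uniformly closed algebra. If $F$ is in this algebra, then so is $e^{-F}$. So is $1/F$ when $\re F\geq1$, because it is a uniform limit of polynomials in $F$.

A \emph{layer} is the set of all tubes with a given scale $N$ and a given value of $t_T$. The tubes of a layer share the coordinate $Y=Y_T$, and we measure their distance by
\[d(T,T')=N|b_T-b_{T'}|+|x_T-x_{T'}|/N.\]
A \emph{strip} $S$ is given by real numbers $b_S$ and $y_S$ and a width $\rho_S>0$. A \emph{slab} $I$ is given by a real number $t_I$ and a width $\rho_I>0$. Their coordinates are
\[Z_S=\frac{x+\gamma'(b_S)t-y_S}{\rho_S}\qquad\text{and}\qquad Z_I=\frac{t-t_I}{\rho_I}.\]
If $T$ has scale $N$, we set
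\[d(T,S)=N|b_T-b_S|+|x_T+\gamma'(b_S)t_T-y_S|/N.\]
A tube $T'$ in the layer of $T$ determines a strip $S$ of width $N$, with $Z_S=X_{T'}$ and $d(T,S)=d(T,T')$. The points $(Nb_T,x_T/N)$ of a layer are $1/8$-separated in the plane. Hence, for every finite subset $\mathbb{E}$ of a layer and every strip $S$,
\begin{equation}\label{eq:count}
\sum_{T\in\mathbb{E}}\frac1{1+d(T,S)}\lesssim(\#\mathbb{E})^{1/2}.
\end{equation}

In the rest of the paper, $\varepsilon>0$ is a small number on which implied constants do not depend. The next lemma corrects a sum of wave packets from one layer to a bounded function, which is in addition small on prescribed strips and slabs.

\begin{lemma}\label{lem:layer}
Let $\mathbb{E}$ be a finite subset of a layer of scale $N$, and let $(c_T)_{T\in\mathbb{E}}$ be complex numbers. Let $\mathcal{S}$ be a finite family of strips of width at least $N$, and $\mathcal{I}$ a finite family of slabs. Suppose that $\varepsilon$ is sufficiently small and that
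\begin{equation}\label{eq:hypothesis}
\sum_{T'\in\mathbb{E}}\frac{|c_{T'}|^2}{1+d(T,T')}+\sum_{S\in\mathcal{S}}\frac{\rho_S/N}{1+d(T,S)}+\sum_{I\in\mathcal{I}}\frac{\rho_I}{N^2}\leq\varepsilon
\end{equation}
for every $T$ in $\mathbb{E}$. Then there are functions $\psi$ and $(\Psi_T)_{T\in\mathbb{E}}$ with the following properties.
\begin{enumerate}
\item[(a)] For every $f$ in $\mathcal{P}(\Omega)$, we have $\langle f,\psi\rangle=\sum_{T\in\mathbb{E}}\langle f,c_T\phi_T\Psi_T\rangle$.
\item[(b)] At every point,
\[|\psi|\lesssim\frac{\min\big(1,\sum_{T\in\mathbb{E}}w_T\big)}{1+\varepsilon^2Y^2}\bigg(1+\sum_{S\in\mathcal{S}}\frac1{1+Z_S^2}+\sum_{I\in\mathcal{I}}\frac1{1+Z_I^2}\bigg)^{-2}.\]
\item[(c)] We have $|\Psi_T|\leq1$, $\hgt_{b_T}\Psi_T\leq0$, and $\int w_T|1-\Psi_T|\lesssim\varepsilon^{1/2}N^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
After splitting $\mathbb{E}$ into $40$ parts, we may assume that the directions $b_1<\cdots<b_n$ which occur satisfy $b_{j+1}-b_j\geq40/N$. Set
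\[F_j=\sum_{b_T=b_j}c_T\phi_T\qquad\text{and}\qquad\theta_j=\exp\Big(-C\sum_{b_T=b_j}|c_T|^2g(X_T)\Big).\]
By the Cauchy--Schwarz inequality, $|F_j|^2\lesssim\sum_{b_T=b_j}|c_T|^2(1+|X_T|)^{-4}$. Since $|c_T|^2\leq\varepsilon$, we get $|F_j|\leq1/4$ for small $\varepsilon$. By \eqref{eq:greal}, we can fix the absolute constant $C$ so that
\[|\theta_j|^2\leq\exp(-16|F_j|^2)\leq1-8|F_j|^2.\]
Put $b_0=-\infty$ and $b_{n+1}=\infty$, and define
\[D=1+\sum_{I\in\mathcal{I}}g(Z_I),\qquad D_l=1+\sum_{b_l\leq b_S<b_{l+1}}g(Z_S),\qquad0\leq l\leq n.\]
These functions have real part at least $1$. For $1\leq j\leq n$, let
\[\Phi_j=(1+i\varepsilon Y)^{-2}D^{-2}\prod_{l<j}\overline{D_l}^{\,-2}\prod_{l\geq j}D_l^{-2}.\]
The modulus $W=|\Phi_j|$ does not depend on $j$. We apply Lemma~\ref{lem:recursion} pointwise with $z_j=F_j\Phi_j/W$, and set
\[\psi=W\psi_n,\qquad\Psi_T=\Phi_j\theta_{j+1}\cdots\theta_n\quad\text{if }b_T=b_j.\]
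Since $|D|\prod_l|D_l|\geq1+\sum_S\re g(Z_S)+\sum_I\re g(Z_I)$, property (b) follows from Lemma~\ref{lem:recursion} and \eqref{eq:greal}.

We turn to (a). The spectrum of $g(Z_S)$ lies on the segment of points $-s(1,\gamma'(b_S))$ with $0\leq s\leq1/N$. Therefore
\begin{equation}\label{eq:stripheight}
\begin{aligned}
&\hgt_b\overline{g(Z_S)}\leq0&&\text{if }b_S\leq b,\\
&\hgt_bg(Z_S)\leq0\quad\text{and}\quad\hgt_b\overline{g(Z_S)}\leq(b_S-b)/N&&\text{if }b_S\geq b.
\end{aligned}
\end{equation}
The spectra of $D$ and $(1+i\varepsilon Y)^{-1}$ lie on the ray $\xi=0$, $\tau\leq0$. It follows that $\hgt_{b_j}\Phi_j\leq0$, and that $\hgt_{b_j}\theta_s\leq0$ for $s>j$.

Suppose now that $j\leq p<q$, and let $P=(b_q-b_p)(b_q-b_j)$. We have
\[z_p\overline{z_q}=F_p\overline{F_q}\prod_{p\leq l<q}\overline{D_l}^{\,2}D_l^{-2}.\]
The spectrum of $F_p$ consists of points
\[(b_p,\gamma(b_p)+20N^{-2})+(s,\gamma'(b_p)s+s'),\qquad |s|\leq N^{-1},\quad |s'|\leq N^{-2},\]
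and likewise for $F_q$. Hence
\[\hgt_{b_j}(F_p\overline{F_q})\leq-\int_{b_p}^{b_q}\big(\gamma'(s)-\gamma'(b_j)\big)\,ds+\frac{2(b_q-b_j)}N+\frac2{N^2}\leq-\frac P4+\frac P{20}+\frac P{800}.\]
By \eqref{eq:stripheight}, the product over $l$ adds at most $2(q-p)(b_q-b_j)/N\leq P/20$. In total,
\[\hgt_{b_j}(z_p\overline{z_q})\leq-P/8\leq-200N^{-2}.\]
On the other hand, $Wz_j=F_j\Phi_j$ has spectrum in the half-plane $\ell_{b_j}\leq21N^{-2}$. The product of $W$ with any monomial \eqref{eq:monomial} thus has spectrum in the half-plane $\ell_{b_j}<0$, which does not meet $\Omega$. This proves (a).

Only the integral estimate in (c) remains. Fix $T$, and regard $\Psi_T$ as a function of $X=X_T$ and $Y$. In these coordinates,
\[\frac{\rho_S}NZ_S=X+\frac{x_T+\gamma'(b_S)t_T-y_S}N+N\big(\gamma'(b_S)-\gamma'(b_T)\big)Y.\]
In $\Psi_T$ there occurs $g(Z_S)$ when $b_S\geq b_T$, and $g(-Z_S)$ otherwise. Hence, for fixed real $X$, each factor of $\Psi_T$ extends to an analytic function of modulus at most $1$ in the half-plane $\im Y<0$. At $Y=-i$, \eqref{eq:gcomplex} gives
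\[|g(\pm Z_S)|\lesssim(1+|X|)\frac{\rho_S/N}{1+d(T,S)}\qquad\text{and}\qquad|g(Z_I)|\lesssim\frac{\rho_I}{N^2},\]
with the sign just described. The first estimate also applies to the terms $g(X_{T'})$ in $\theta_{j+1},\ldots,\theta_n$.

If $\re G\geq0$, then both $|1-e^{-G}|$ and $|1-(1+G)^{-1}|$ are at most $|G|$. Also, $|1-\prod\omega_l|\leq\sum|1-\omega_l|$ when $|\omega_l|\leq1$. From \eqref{eq:hypothesis} we therefore get $|1-\Psi_T(X,-i)|\lesssim\varepsilon(1+|X|)$. Since $|1-\Psi_T|^2\leq2\re(1-\Psi_T)$, Poisson's formula yields
\[\int_{\mathbb{R}}|1-\Psi_T(X,Y)|^2\frac{dY}{1+Y^2}\lesssim\varepsilon(1+|X|).\]
We finish by using the Cauchy--Schwarz inequality in $Y$ and integrating in $X$.
\end{proof}

Let us next check that the factors $\Psi_T$ cause only a small error.

\begin{lemma}\label{lem:error}
Suppose that $\Psi_T$ satisfies \textup{(c)} for each $T$ in a finite set of tubes, of arbitrary scales, and let $E_T=\phi_T(1-\Psi_T)$. If $f$ is in $\mathcal{P}(\Omega)$, then
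\[\big\|\big(\langle f,E_T\rangle\big)_T\big\|_{4/3,1}\lesssim\varepsilon^{1/8}\|a(f)\|_{4/3,1}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:expansion}, it is enough to estimate the norm on $\ell^{4/3,1}$ of the matrix with entries $\langle u_{T'}v_{T'},E_T\rangle$. Let $T$ and $T'$ have scales $N$ and $N'$ and directions $b$ and $b'$. The spectrum of $E_T$ lies in the half-plane $\ell_b\leq21N^{-2}$. On the spectrum of $u_{T'}v_{T'}$ we have $\ell_b\geq8(N')^{-2}+(\xi-b)^2/4$, by \eqref{eq:taylor} and \eqref{eq:height}. The entry therefore vanishes unless $N'\geq N/2$ and $|b-b'|\leq18/N$.

Consider the part of the matrix where $N'/N$ has a fixed value $L\geq1/2$. Each $T$ interacts with the tubes of $O(L)$ boxes, and each $T'$ with those of $O(1)$ boxes. Since the weights of the tubes of one box have a bounded sum, we find that
\begin{align*}
\sum_{T'}|\langle u_{T'}v_{T'},E_T\rangle|&\lesssim L(N')^{-3}\|E_T\|_1\lesssim\varepsilon^{1/2}L^{-2},\\
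\sum_T|\langle u_{T'}v_{T'},E_T\rangle|&\lesssim\|u_{T'}v_{T'}\|_1\lesssim1.
\end{align*}
These are bounds on $\ell^\infty$ and on $\ell^1$, respectively. As $\ell^{4/3,1}$ is the real interpolation space $(\ell^1,\ell^\infty)_{1/4,1}$, see \cite[Ch.~5]{BL}, this part has norm $O(\varepsilon^{1/8}L^{-1/2})$ on $\ell^{4/3,1}$. We sum over the geometric sequence of values of $L$.
\end{proof}

It remains to combine the layers. We will arrange the tubes into classes, each of which is concentrated on a few long rectangles, and damp every class on the rectangles of the classes which precede it.

\begin{proof}[Final part of the proof of Theorem~\ref{thm:packets}]
Write $a=a(f)$, and note that $\|a\|_{4/3,1}$ is finite. Choose distinct tubes $T_1,T_2,\ldots$ with $|a_{T_n}|=a_n^*$. For $k=2,4,8,\ldots$, let
\[\mathbb{T}_k=\{T_n\,:\,k^2/4<n\leq k^2\}.\]
Since $a_1^*\lesssim\|f\|_1$, we can choose $k_0$ so large that
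\begin{equation}\label{eq:dyadic}
\|a\|_{4/3,1}\lesssim\|f\|_1+\sum_{k\leq k_0}k^{3/2}a_{k^2}^*.
\end{equation}
We consider only $k\leq k_0$, so that finitely many tubes are involved. No constant below depends on $k_0$.

\medskip\noindent\emph{Step 1. Types and centers.} For $T$ in $\mathbb{T}_k$, let $V(T)$ be the sum of $(1+d(T,T'))^{-1}$ over all $T'\in\mathbb{T}_k$ in the layer of $T$. By \eqref{eq:count}, $0<V(T)\leq C_0k$ for an absolute constant $C_0\geq4$. We say that $T$ has \emph{type} $m$, where $m=0,1,2,\ldots$, if
\[2^{-m-1}C_0k<V(T)\leq2^{-m}C_0k.\]
Set $r=2^mk$. If $T$ has type $m$, then the tubes at distance greater than $r$ contribute at most $k^2/r\leq V(T)/2$ to $V(T)$. The others contribute at least $2^{-m}k$, so by \eqref{eq:count} their number is at least a constant times $4^{-m}k^2$.

In each layer, choose among the tubes of type $m$ in $\mathbb{T}_k$ a maximal set with mutual distances greater than $2r$. We call its members \emph{centers}. Every tube of type $m$ in $\mathbb{T}_k$ is within distance $2r$ of a center in its layer. The balls of radius $r$ about the centers are disjoint, and $\#\mathbb{T}_k\leq k^2$. For given $k$ and $m$ there are thus $O(4^m)$ centers, counting all layers and scales together. In particular, only $O(4^m)$ layers contain tubes of type $m$ in $\mathbb{T}_k$.

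\medskip\noindent\emph{Step 2. Ordering the classes.} Fix $m$. The \emph{class} $\alpha=(N,k)$ consists of the tubes of type $m$ and scale $N$ in $\mathbb{T}_k$. Let
\[H_m=C_1\varepsilon^{-2}2^{12m},\]
where $C_1$ is a large absolute constant. Sorting the exponents of $N$ and $k$ into residue classes, we divide the classes into $O(\log^2H_m)$ families such that any two members $(N,k)$ and $(N',k')$ of one family satisfy
\begin{equation}\label{eq:separated}
\max(N/N',N'/N,k/k',k'/k)\geq H_m.
\end{equation}
We give each family a linear order $\prec$ in which $kN^3$ is non-decreasing.

Fix $\alpha=(N,k)$. For $\beta=(N',k')\prec\alpha$, put $\lambda=N'/N$ and $\kappa=k'/k$, so that $\lambda^3\kappa\leq1$. There are two cases.

If $\kappa\geq\lambda$, we say that $\beta$ is \emph{short}. Then $\lambda\leq\kappa\leq\lambda^{-3}$, so $\lambda\leq H_m^{-1/3}$ by \eqref{eq:separated}. There are $O(\log(1/\lambda))$ values of $\kappa$ for each $\lambda$. Hence the sum of $\lambda^2$ over all short $\beta$ is $O(H_m^{-1/2})$. For each center $U$ of such a $\beta$, we put into a family $\mathcal{I}_\alpha$ the slab $I$ with $Z_I=Y_U$. Its width is $\lambda^2N^2$.

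If $\kappa<\lambda$, we say that $\beta$ is \emph{thin}. Then $\kappa<\lambda\leq\kappa^{-1/3}$, so $\kappa\leq H_m^{-1}$ by \eqref{eq:separated}. There are $O(\log(1/\kappa))$ values of $\lambda$ for each $\kappa$. Hence the sum of $\kappa^{2/3}$ over all thin $\beta$ is $O(H_m^{-1/2})$. For each center $U$ of such a $\beta$, we put into a family $\mathcal{S}_\alpha$ the strip $S$ with
\[\rho_S=\max(N,2^mk'N')\qquad\text{and}\qquad Z_S=N'X_U/\rho_S.\]
Since $1/k\leq\kappa<1$ and $\lambda\kappa\leq\kappa^{2/3}$, we have $\rho_S/N\leq2^mk\kappa^{2/3}$.

Repetitions are allowed in both families. Each class has $O(4^m)$ centers, so
\begin{equation}\label{eq:widths}
\sum_{I\in\mathcal{I}_\alpha}\frac{\rho_I}{N^2}\lesssim4^mH_m^{-1/2}\qquad\text{and}\qquad\sum_{S\in\mathcal{S}_\alpha}\frac{\rho_S}N\lesssim8^mkH_m^{-1/2}.
\end{equation}
The first sum is at most $\varepsilon/3$ if $C_1$ is large. We call a tube $T$ of $\alpha$ \emph{good} if
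\[\sum_{S\in\mathcal{S}_\alpha}\frac{\rho_S/N}{1+d(T,S)}\leq\frac\varepsilon3.\]
By \eqref{eq:count}, \eqref{eq:widths} and Chebyshev's inequality, each layer contains $O(\varepsilon^{-1}8^mH_m^{-1/2}k^2)$ tubes of $\alpha$ which are not good. Summing over the $O(4^m)$ layers, we find that $O(C_1^{-1/2}2^{-m}k^2)$ tubes of type $m$ in $\mathbb{T}_k$ are not good. We now sum over $m$ and fix $C_1$ so large that at least $k^2/2$ of the $3k^2/4$ tubes in $\mathbb{T}_k$ are good.

\medskip\noindent\emph{Step 3. A bounded function.} Choose unimodular $\omega_T$ with $\overline{\omega_T}a_T=|a_T|$, and let $\mu_m^2=2^m\varepsilon/(3C_0)$. In each layer, we apply Lemma~\ref{lem:layer} to the good tubes of $\alpha$, with $\mathcal{S}_\alpha$, $\mathcal{I}_\alpha$, and
\[c_T=\mu_mk^{-1/2}\omega_T.\]
The first sum in \eqref{eq:hypothesis} is at most $\mu_m^2V(T)/k\leq\varepsilon/3$, so the hypothesis holds. Let $\psi_\alpha$ be the sum over the layers of the resulting functions.

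To estimate $\psi_\alpha$, we introduce
\[\Theta_\alpha=\sum_{\text{layers}}\min\bigg(\frac1{1+Y^2},\ \sum_U\frac1{1+X_U^2/r^2}\bigg).\]
Here $r=2^mk$, the outer sum is over the layers which meet $\alpha$, and $U$ runs through the centers of $\alpha$ in the layer. Clearly $\Theta_\alpha\lesssim1$. We claim that in each layer
\begin{equation}\label{eq:localized}
\frac{\min\big(1,\sum_Tw_T\big)}{1+Y^2}\lesssim\sum_U\frac1{1+X_U^2/r^2},
\end{equation}
where $T$ runs through the tubes of $\alpha$ in the layer. This is clear at points where $|X_U|\leq4r(1+|Y|)$ for some $U$. At any other point, we match each $T$ with a center $U$ such that $d(T,U)\leq2r$. Then $|X_T-X_U|\leq2r(1+|Y|)\leq|X_U|/2$, and therefore $\sum_Tw_T\lesssim\sum_Uk^2X_U^{-2}$. Since $k\leq r\leq|X_U|$, we again get \eqref{eq:localized}.

By construction, $\Theta_\beta$ is at most the sum of $(1+Z_I^2)^{-1}$ over the slabs coming from $\beta$ when $\beta$ is short. It is at most the sum of $(1+Z_S^2)^{-1}$ over the strips coming from $\beta$ when $\beta$ is thin. Hence (b) and \eqref{eq:localized} give
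\[|\psi_\alpha|\lesssim\varepsilon^{-2}\frac{\Theta_\alpha}{R_\alpha^2}\lesssim\varepsilon^{-2}\Big(\frac1{R_\alpha}-\frac1{R_\alpha+\Theta_\alpha}\Big),\qquad\text{where}\quad R_\alpha=1+\sum_{\beta\prec\alpha}\Theta_\beta.\]
The right hand side telescopes when we sum over a family. Consequently, the function
\[\psi=\sum_m\mu_m^{-1}\sum_{\alpha\text{ of type }m}\psi_\alpha\]
satisfies
\[\|\psi\|_\infty\lesssim\varepsilon^{-5/2}\sum_{m=0}^\infty2^{-m/2}\log^2H_m=:C(\varepsilon)<\infty.\]

\medskip\noindent\emph{Step 4. Conclusion.} With $E_T=\phi_T(1-\Psi_T)$, property (a) gives
\[\langle f,\psi\rangle=\sum_{k\leq k_0}\ \sum_{\text{good }T\in\mathbb{T}_k}k^{-1/2}\big(|a_T|-\overline{\omega_T}\langle f,E_T\rangle\big).\]
There are at least $k^2/2$ good tubes in $\mathbb{T}_k$, and each has $|a_T|\geq a_{k^2}^*$. Moreover, $k^{-1/2}\leq n^{-1/4}$ when $T_n$ is in $\mathbb{T}_k$. Hence
\[\frac12\sum_{k\leq k_0}k^{3/2}a_{k^2}^*\leq\|\psi\|_\infty\|f\|_1+\big\|\big(\langle f,E_T\rangle\big)_T\big\|_{4/3,1}.\]
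Combining this with \eqref{eq:dyadic} and Lemma~\ref{lem:error}, we arrive at
\[\|a\|_{4/3,1}\lesssim(1+C(\varepsilon))\|f\|_1+\varepsilon^{1/8}\|a\|_{4/3,1}.\]
If $\varepsilon$ is a sufficiently small absolute constant, the last term can be absorbed into the left hand side.
\end{proof}

\end{document}
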